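\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dD}{\delta_{\mathrm D}}
\newcommand{\dR}{\delta_{\mathrm{rig}}}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\Frechet}{Fr\'echet}

\title{Aligning Curves in Space:\\ The Discrete \Frechet{} Distance under Rigid Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of rotating and translating one polygonal curve in
$\R^3$ so as to minimize its discrete \Frechet{} distance to another. For
arbitrary curves with $n$ and $m$ vertices we compute a
$(1+\eps)$-approximation in $\tO(nm)$ time, which is roughly the cost of
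evaluating a single placement. The standard alignment method needs quartic
time. We also compute a $(3+\eps)$-approximation in $\tO(n^{43/22})$ expected
time for $m\le n$. Under the Orthogonal Vectors Hypothesis no ratio below $3$
is possible in strongly subquadratic time. Hence the first running time is
essentially optimal for $m=n$, and the threshold for subquadratic approximation
is $3$, as it is for curves that may not move. For protein backbone curves we
obtain ratio $1+\eps$ in strongly subquadratic time. The algorithms rest on a
geometric theorem: a curve with $\ell$ vertices can be matched to a prefix of
another curve in only $O(\ell^{9/11}\log^4\ell)$ essentially different
placements.
\end{abstract}

\section{Introduction}

The \Frechet{} distance compares two curves while respecting the order of their
points. In its discrete version, two pointers move forward along the two vertex
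sequences, and the cost is the largest distance ever seen between them. This
suits protein backbones, whose vertices are atoms \cite{JXZ08}. However, two
proteins do not come in a common coordinate system. What one needs is the
smallest distance that can be achieved by moving one of them rigidly in space.

For curves in fixed position the problem is by now well understood. Dynamic
programming takes $O(nm)$ time for curves with $n$ and $m$ vertices
\cite{EM94}, and a logarithmic factor more for the continuous distance
\cite{AG95}. Aronov et al.\ \cite{AHKWW} gave faster approximation schemes for
$\kappa$-bounded curves and for backbone curves. For general curves, Bringmann
\cite{Bri14} proved a conditional quadratic lower bound, and Buchin, Ophelders
and Speckmann \cite{BOS19} extended it to all approximation ratios below $3$.
Cheng, Huang and Zhang \cite{CHZ25} obtained ratio $7+\eps$ in strongly
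subquadratic time. This was improved to $5+\eps$ by Liu and Wang \cite{LW26},
and to $3+\eps$ by van der Horst and Ophelders \cite{HO26}. Huang, Wang and
Zhang \cite{HWZ26} achieve a large constant ratio in $O(n^{1+\eps})$ time.

Much less is known when the curves may move. Exact algorithms for the
continuous distance go back to Alt, Knauer and Wenk \cite{AKW01,Wen02}. For
transformations with $k$ degrees of freedom the current bound is roughly
$n^{3k+4/3}$ \cite{BBHNW25}, and rigid motions in space have $k=6$. For the
discrete distance, Jiang, Xu and Zhu \cite{JXZ08} gave an
$O(n^4m^4\log(n+m))$ time algorithm in the plane and a heuristic in space.
Approximations use the alignment method \cite{GMO99,Wen02}: bring the first
vertices together, guess the partners of two more well-chosen vertices, and
evaluate each resulting placement. For fixed $\eps$ this gives ratio $1+\eps$
in roughly $nm^3$ time, and we know of no better bound in $\R^3$. Aronov et al.\
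\cite{AHKWW} closed their paper by asking for efficient approximation under
rigid motions, rotations in particular, and for algorithms for partial matching.

\paragraph{Our results.}
We answer these two questions for the discrete distance in three dimensions,
with no assumption on the shape of the curves. Coordinates are integers of
absolute value at most $U\ge2$, and $\tO(\cdot)$ hides factors polynomial in
$1/\eps$ and $\log(nmU)$.

In Section~\ref{sec:few} we bound the number of placements that can matter.
Once one end of a curve with $\ell$ vertices is pinned to a vertex of the other
curve, only $O(\ell^{9/11}\log^4\ell)$ essentially different rotations remain
(Theorem~\ref{thm:few}). The alignment method gives a quadratic bound, and
spirals show that $\Omega(\sqrt\ell)$ rotations can occur. Our first algorithm
needs the exponent to be at most $1$, and our second needs it to be less than $1$.

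In Section~\ref{sec:scheme} we compute a $(1+\eps)$-approximation
deterministically in $\tO(nm)$ time (Theorem~\ref{thm:scheme}). The same bound
holds for finding the subcurve of one curve that best matches a rigid copy of
the other. For backbone curves the time for matching whole curves drops to
$\tO(n^{66/35})$ (Corollary~\ref{cor:backbone}).

In Section~\ref{sec:sub} we compute a $(3+\eps)$-approximation in
$\tO(n^{43/22})$ expected time, where $m\le n$ (Theorem~\ref{thm:sub}). To our
knowledge this is the first strongly subquadratic algorithm with any constant
ratio for rigid motions in space. The lower bound of \cite{BOS19} carries over
to our setting (Theorem~\ref{thm:lower}), so the ratio $3$ is conditionally
optimal.

Several tools come from the fixed-position literature. Tables of reachability
across a block of the curve are due to Alt and Godau \cite{AG95}, and building
approximate tables by propagating smallest and largest labels appears in
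\cite{HWZ26}. Replacing pieces of one curve by sampled pieces of the other is
the idea of \cite{CHZ25}, and van der Horst and Ophelders \cite{HO26} showed
that such surrogates can give the ratio $3$. Our contribution is
Theorem~\ref{thm:few}, together with a sweep that uses it to treat all
placements at once.

\section{Preliminaries}

A \emph{curve} is a sequence $X=\langle x_1,\dots,x_\ell\rangle$ of points in
$\R^3$. We write $|X|=\ell$ and $X[s,t]=\langle x_s,\dots,x_t\rangle$. A
\emph{motion} is an orientation-preserving isometry of $\R^3$. (To allow
reflections, run the algorithms a second time on a mirror image.) For motions
$g,h$ and a finite set or curve $X$, put $\|g-h\|_X=\max_{x\in X}|gx-hx|$.

\paragraph{Discrete \Frechet{} distance.}
A \emph{matching} of $X$ and $Y$ is a path of index pairs from $(1,1)$ to
$(|X|,|Y|)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Its cost is the maximum of
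$|x_i-y_j|$ over its pairs. The distance $\dD(X,Y)$ is the least cost of a
matching. It obeys the triangle inequality, and $\dD(gX,hX)\le\|g-h\|_X$. For
input curves $\pi$ and $\sigma$ with $n$ and $m$ vertices we want to approximate
\[
  \dR(\pi,\sigma)=\min_g\dD(g\pi,\sigma)
  \qquad\text{and}\qquad
  \dR^{\mathrm{sub}}(\pi,\sigma)=\min_{s\le t}\dR(\pi,\sigma[s,t]).
\]
Write $X\preceq_r Y$ if $\dD(X,Y[1,t])\le r$ for some $t$. We use three facts.
\begin{itemize}
\item[F1.] A concatenation $XX'$ is within distance $r$ of $Y[s,u]$ if and only
  if, for some $t$ and some $t'\in\{t,t+1\}$, the curve $X$ is within $r$ of
  $Y[s,t]$ and $X'$ is within $r$ of $Y[t',u]$.
\item[F2.] If $X$ is within $r$ of both $Y[s,t]$ and $Y[s',t']$, where
  $s\le s'\le t'\le t$, then it is within $r$ of $Y[s,t']$ and of $Y[s',t]$.
\item[F3.] If $X$ is within $r$ of $Y[1,t]$ and $X'$ is within $r$ of
  $Y[1,t']$, where $t\le t'$, then $X\preceq_{2r}X'$.
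\end{itemize}
For F1, cut or join the paths. For F2, note that of two disjoint paths, the one
that starts lower stays strictly lower in every column. So the two given paths
share a pair, and we can exchange their tails. For F3, note that
$Y[1,t]\preceq_r X'$ and apply the triangle inequality.

\paragraph{Model.}
We work on a real RAM with the floor function. As usual in geometric matching,
a system of polynomial inequalities of constant size and degree is solved in
constant time. We assume that $\eps$ is smaller than a suitable constant.

\paragraph{Decision problem.}
An \emph{$\alpha$-decider} receives $\delta>0$. It must accept if the optimum is
at most $\delta$, and it may accept only if the optimum is at most
$\alpha\delta$. For $\alpha\le4$, a binary search with $\tO(1)$ calls to a
decider returns a value between the optimum and $(1+\eps)\alpha$ times the
optimum (Appendix~\ref{app:search}). From Section~\ref{sec:scheme} on we
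therefore fix $\delta$ and put $\xi=\eps\delta$. Errors of $O(\xi)$ are absorbed
by rescaling $\eps$.

\section{A Pinned Curve Has Few Placements}\label{sec:few}

Let $X$ be a curve with $\ell$ vertices, let $Y$ be any curve, and let $r>0$. In
this section we count the motions $g$ with $gX\preceq_rY$, up to displacements of
$O(r)$ on $X$. The plan is as follows. Two different placements give an
approximate symmetry of $X$, and a symmetry forces $X$ to wind many times around
an axis while moving slowly away from it. Among these many turns we find one
that has few possible partners. Inside it we find a vertex whose partner
nearly determines the rotation.

\subsection{Symmetries force winding}

The \emph{width} $w(Z)$ of a curve $Z$ is the minimum, over lines $L$ through
the origin, of $\max_{z\in Z}\dist(z,L)$. Width is invariant under rotations
about the origin and does not increase when we pass to a subcurve. Also
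$|w(Z)-w(Z')|\le\dD(Z,Z')$.

\begin{lemma}\label{lem:wind}
Let $S$ be a rotation by an angle $0<\varphi\le1$ about a line $L$ through the
origin, and let $Z$ be a curve with $SZ\preceq_2Z$. Put
$\rho_i=\max_{j\le i}\dist(z_j,L)$ and $W=\rho_{|Z|}$. For
$4/\varphi\le\rho\le W$, let $Z_\rho$ be the subcurve of the vertices $z_i$ with
$|\rho_i-\rho|\le9/\varphi$. Then $Z_\rho$ is nonempty and
\[
  w(Z_\rho)\ge\rho\cos\varphi-7/\varphi .
\]
\end{lemma}

\begin{proof}
Fix a matching of cost at most $2$ between $SZ$ and a prefix of $Z$, and write
$i\to j$ for its pairs. If $i\to j$, then $SZ[1,i]$ is matched to $Z[1,j]$.
Since $S$ preserves distances to $L$, we get $|\rho_i-\rho_j|\le2$.

Let $i_0$ be the first index with $\rho_{i_0}\ge\rho$, so that
$\dist(z_{i_0},L)=\rho_{i_0}$. We claim that $\rho_{i_0}\le\rho+2$. Suppose not,
and take $j$ with $i_0\to j$. Then $\rho_j>\rho$, so $j\ge i_0$. Thus $z_{i_0}$
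lies in the matched prefix, and $a\to i_0$ for some $a$. For the same reason
$a\ge i_0$. A matching preserves order, so $j=i_0$ or $a=i_0$, and in both cases
$i_0\to i_0$. But $S$ moves $z_{i_0}$ by
$2\rho_{i_0}\sin(\varphi/2)\ge0.9\rho\varphi>2$, a contradiction.

Now choose $i_0\to i_1\to\dots\to i_K$ with $K=\lfloor\pi/\varphi\rfloor$. For
$k\le K$ we have
\[
  |z_{i_k}-S^kz_{i_0}|\le2k\le7/\varphi
  \qquad\text{and}\qquad
  |\rho_{i_k}-\rho|\le2+2k\le9/\varphi .
\]
So all these vertices belong to $Z_\rho$. Let $L'$ be any line through the
origin, and let $u$ be a unit vector orthogonal to both $L$ and $L'$. The
projections of the points $S^kz_{i_0}$ to $L^\perp$ have length at least $\rho$,
and their directions modulo $\pi$ leave gaps of at most $\varphi$. One of them
is therefore within angle $\varphi$ of $u$ or of $-u$. For this $k$,
$\dist(z_{i_k},L')\ge|\langle z_{i_k},u\rangle|\ge\rho\cos\varphi-7/\varphi$.
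\end{proof}

Note that $W\ge w(Z)$, and that $Z_{\rho-19/\varphi}$ ends before $Z_\rho$
begins.

\subsection{Counting rotations}

\paragraph{Normalization.}
Translate both curves to start at the origin. If $gX\preceq_rY$, then $g$ moves
the origin by at most $r$, so we may replace $g$ by its linear part and $r$ by
$2r$. Scale so that $2r=1/2$. Let $\mathcal G$ be the set of rotations $g$ about
the origin with $gX\preceq_{1/2}Y$. Fix a matched prefix for each of them, and
let $h_0\in\mathcal G$ have the longest one. Replace every $g$ by $h_0^{-1}g$,
which does not change the distances $\|g-h\|_X$. By F3 we now have:
\begin{itemize}
\item[G1.] $gX\preceq_1X$ for every $g\in\mathcal G$.
\item[G2.] For all $g,h\in\mathcal G$, one of the rotations
  $S\in\{h^{-1}g,\,g^{-1}h\}$ satisfies $SX\preceq_1X$.
\end{itemize}
The \emph{angle} between $g$ and $h$ is the rotation angle of $h^{-1}g$. This is
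a metric on $SO(3)$ in which a ball of radius $\theta\le\pi$ has volume
$\Theta(\theta^3)$.

Put $w=w(X)$. Let $\mathcal N$ be a maximal subset of $\mathcal G$ whose
pairwise angles exceed $\min\{1,1/w\}$, and let $N=|\mathcal N|$. Every
$g\in\mathcal G$ is at angle $\varphi\le\min\{1,1/w\}$ from some
$h\in\mathcal N$. We claim that $\|g-h\|_X<28$. Take $S$ from G2, and let $W$ be
the largest distance of a vertex from its axis. Then $\|g-h\|_X\le\varphi W$. If
$\varphi W\ge28$, Lemma~\ref{lem:wind} with $\rho=W$ gives
$w\ge W/2-7/\varphi\ge7/\varphi$, contrary to $\varphi w\le1$.

It remains to bound $N$. We may assume that $N$ exceeds a large constant. Then
$w>1$, and the angles in $\mathcal N$ exceed $1/w$.

\paragraph{A wide subcurve with few partners.}
Partition $SO(3)$ into $O(N^{1/3})$ parts of diameter at most $N^{-1/9}$. One
part contains $\Omega(N^{2/3})$ members of $\mathcal N$. By a volume argument,
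two of these are at angle $\Omega(N^{2/9}/w)$. So G2 gives a rotation $S$ with
$SX\preceq_1X$ whose angle $\varphi$ satisfies
\[
  \Omega(N^{2/9}/w)\le\varphi\le N^{-1/9}.
\]
Put $H=26/\varphi+w\varphi^2$. Then $H=O(wN^{-2/9})$, so we may assume
$H\le w/4$.

Let $\omega_i=w(X[1,i])$, and let $w/2\le\rho\le w$. Lemma~\ref{lem:wind}
applies to $S$ and $X$ with both $\rho$ and $\rho-19/\varphi$. As
$\cos\varphi\ge1-\varphi^2/2$, both $X_\rho$ and $X_{\rho-19/\varphi}$ have
width at least $\rho-H\ge w/4$. If $x_i$ is a vertex of $X_\rho$, then $X[1,i]$
contains $X_{\rho-19/\varphi}$, and it lies within distance $\rho+9/\varphi$ of
the axis of $S$. Hence $|\omega_i-\rho|\le H$.

Unlike the distance to the axis of $S$, the quantity $\omega_i$ is nearly
preserved by \emph{every} member of $\mathcal G$. Indeed, fix for each
$g\in\mathcal G$ a matching as in G1. If it contains the pair $(i,j)$, then
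$|\omega_i-\omega_j|\le1$. So all partners of the vertices of $X_\rho$, in all
these matchings, have their indices in
\[
  I_\rho=\{\,j:|\omega_j-\rho|\le H+1\,\}.
\]
The values $\rho=w/2,\ w/2+3H,\ w/2+6H,\dots$ give at least $w/(6H)$ disjoint
sets $I_\rho$. We fix one of these values for which
\begin{equation}\label{eq:partners}
  |I_\rho|\le 6H\ell/w=O(\ell N^{-2/9}).
\end{equation}

\paragraph{A vertex whose partner fixes the rotation.}
Let $\lambda=1/(2\log_2(2\ell))$, and start with $J=X_\rho$. As long as $J$ has
a subcurve with at most $|J|/2$ vertices and width at least $(1-\lambda)w(J)$,
replace $J$ by that subcurve. This happens at most $\log_2\ell$ times, so the
final $J$ has width $v\ge w(X_\rho)/2\ge w/8$. For $g\in\mathcal N$, let
$u(g)\in I_\rho$ be a partner of the first vertex of $J$ in the matching of $g$.
Then $gJ\preceq_1X[u(g),\ell]$.

Suppose that $g,h\in\mathcal N$ are distinct, that $u(g)=u(h)$, and that their
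angle $\psi$ is at most $\sqrt\lambda$. We claim that $\psi\le52/(\lambda v)$.
By F3, one of $S'\in\{h^{-1}g,\,g^{-1}h\}$ satisfies $S'J\preceq_2J$. If
$\psi>52/(\lambda v)$, then Lemma~\ref{lem:wind} applies to $S'$ and $J$ with
the two values $v$ and $v-19/\psi$. It gives two disjoint subcurves of $J$, each
of width at least
\[
  v-v\psi^2/2-26/\psi\ge(1-\lambda)v .
\]
The shorter one contradicts the choice of $J$, which proves the claim.

Partition $SO(3)$ into $O(\lambda^{-3/2})$ parts of diameter at most
$\sqrt\lambda$. Within one part, the members of $\mathcal N$ with a given value
of $u$ have pairwise angles between $1/w$ and $416/(\lambda w)$. So there are
$O(\lambda^{-3})$ of them. With \eqref{eq:partners} this gives
$N=O(\lambda^{-9/2}\ell N^{-2/9})$, that is,
$N=O(\ell^{9/11}\lambda^{-81/22})$. Undoing the normalization, we have proved
the following.

\begin{theorem}\label{thm:few}
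Let $X$ and $Y$ be curves in $\R^3$ with $|X|=\ell$, and let $r>0$. The motions
$g$ with $gX\preceq_rY$ can be covered by $O(\ell^{9/11}\log^4(2\ell))$ sets,
each of diameter $O(r)$ with respect to $\|\cdot\|_X$.
\end{theorem}

By reversing both curves, the same bound holds for the motions that match $X$ to
a subcurve of $Y$ with a given last vertex. The bound cannot be replaced by a
polylogarithmic one. Sample at unit steps a planar spiral whose radius grows by
$1$ per turn. Every rotation of its first $\ell$ vertices about the center is
within distance $O(1)$ of a prefix of the spiral, and these vertices reach
radius $\Theta(\sqrt\ell)$.

\section{An Approximation Scheme in Near-Quadratic Time}\label{sec:scheme}

Evaluating the placements of Theorem~\ref{thm:few} one by one would cost more
than quadratic time, so they have to share work. Motions that differ on the
whole curve often agree on a short block of it, and a block has few placements
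per vertex of the other curve. We first describe a sweep that finds all
placements of a curve from information about its pieces. We then apply it
bottom-up.

Throughout this section $X$ has $\ell$ vertices with integer coordinates bounded
by $U$, and $Y$ is any curve with $m$ vertices. All thresholds are
$\Theta(\delta)$, and $\eta\le\xi$ is a precision with $\delta/\eta=\tO(1)$.

\subsection{Sweeping over all placements}

\paragraph{Frames and cells.}
Scan $X$ from its start, and maintain a set of \emph{critical} vertices,
beginning with $x_1$. The current \emph{frame} $F$ is the vertex set of a
simplex of largest volume among the simplices of highest dimension spanned by
critical vertices. The next vertex is declared critical unless it is an affine
combination of $F$ with coefficients in $[-2,2]$.

By Cramer's rule, each critical vertex raises the dimension of the frame or
doubles its volume. The coordinates are integers, so there are at most
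$\kappa=O(\log U)$ critical vertices. Again by Cramer's rule, each critical
vertex seen so far has coefficients in $[-1,1]$ with respect to the current
frame. Every scanned vertex has coefficients in $[-2,2]$ with respect to some
earlier or current frame. So it is an affine combination of the current frame
whose coefficients sum to at most $32$ in absolute value. Thus, if $X'$ is the
scanned prefix,
\begin{equation}\label{eq:frame}
  \|g-h\|_{X'}\le32\,\|g-h\|_F\qquad\text{for all motions } g,h.
\end{equation}

Fix a grid of cubes of diameter $\eta/32$. An \emph{$F$-cell} is a nonempty set
consisting of all motions that map each point of $F$ into a prescribed cube.
Each cell $\Gamma$ that we meet is given a representative $g_\Gamma\in\Gamma$.
By \eqref{eq:frame}, a cell has diameter at most $\eta$ on the scanned prefix.
Since $|F|\le4$, a set of motions of diameter $O(\delta)$ on $F$ meets $\tO(1)$
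cells.

\paragraph{Propagators.}
Let $r\le R$. An \emph{$(r,R)$-propagator} for a curve $Z$ receives a motion $g$
and a set $A$ of indices of $Y$, each with a numerical label. It returns a set
$T$ of indices, and a \emph{witness} $s(t)\in A$ for each $t\in T$, such that:
\begin{itemize}
\item[(i)] $\dD(gZ,Y[s(t),t])\le R$ for every $t\in T$;
\item[(ii)] if $s\in A$ and $\dD(gZ,Y[s,t])\le r$, then $t\in T$, and the label
  of $s(t)$ is at most the label of $s$.
\end{itemize}
The propagator is \emph{fast} if it takes $\tO(1+|A|+|T|)$ time.

A single vertex $z$ has a fast $(r,r)$-propagator. Walk forward from the elements
of $A$, in order, for as long as $Y$ stays within distance $r$ of $gz$. Merge
walks that meet, and remember the smallest label.

\paragraph{The sweep.}
Suppose that $X$ is cut into consecutive pieces so that every critical vertex
begins a piece, and that each piece has an $(r,R)$-propagator. We are also given
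a set $\mathcal S$ of allowed starting indices of $Y$.

A \emph{state} is a triple $(\Gamma,t,s)$, where $\Gamma$ is a cell of the
current frame, $t$ is an index, and the \emph{label} $s$ lies in $\mathcal S$.
Among triples that share $\Gamma$ and $t$ we always keep only the smallest
label. After a prefix $X'$ with $k$ critical vertices has been processed, the
following will hold.
\begin{itemize}
\item[I1.] Every state satisfies $\dD(g_\Gamma X',Y[s,t])\le R+2k\eta$.
\item[I2.] If $s^*\in\mathcal S$ and $\dD(gX',Y[s^*,t])\le r-\eta$, then there is
  a state $(\Gamma,t,s)$ with $g\in\Gamma$ and $s\le s^*$.
\end{itemize}
The next piece $Z$, with first vertex $z$, is processed in three steps.
\begin{enumerate}
\item Turn each state $(\Gamma,t,s)$ into the \emph{entries} $(\Gamma,t',s)$ with
  $t'\in\{t,t+1\}$ and $t'\le m$. For the first piece, the entries are
  $(\Gamma_0,s,s)$ for $s\in\mathcal S$, where $\Gamma_0$ is the set of all
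  motions.
\item If $z$ is critical, let $F'$ be the new frame. Replace each entry
  $(\Gamma,t',s)$ by the entries $(\Gamma',t',s)$, one for each $F'$-cell
  $\Gamma'$ that contains a motion $g\in\Gamma$ with $|gz-y_{t'}|\le r$.
\item For each cell $\Gamma$ that has entries, call the propagator of $Z$ with
  the motion $g_\Gamma$ and with the indices and labels of these entries. Each
  returned index $t$ gives a state $(\Gamma,t,s)$, where $s$ is the label of its
  witness.
\end{enumerate}
In step 2, each point of $F'$ is either $z$ or a vertex of $X'$. Its image under
$g$ is therefore confined to a known ball of radius $r$ or $\eta$. So there are
$\tO(1)$ candidates for $\Gamma'$, and each is tested in constant time.

\begin{lemma}\label{lem:sweep}
The sweep maintains I1 and I2. After each piece, every index $t$ occurs in
$\tO(\ell^{9/11})$ states. If $\mathcal S=\{1\}$, then the states use only
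$\tO(\ell^{9/11})$ distinct cells in total. With fast propagators, the time per
piece is proportional, up to a factor $\tO(1)$, to the number of states before
and after it (counting $|\mathcal S|$ states before the first piece).
\end{lemma}

\begin{proof}
In step 2 the cells $\Gamma$ and $\Gamma'$ intersect, and both have diameter at
most $\eta$ on $X'$. Hence $\|g_\Gamma-g_{\Gamma'}\|_{X'}\le2\eta$. Together with
(i) and F1, this proves I1.

For I2, let $gX'Z$ be within $r-\eta$ of $Y[s^*,u]$, and cut the matching at
$t$ and $t'$ as in F1. By induction, step 1 creates an entry with index $t'$ and
label at most $s^*$ for the cell containing $g$. Since $|gz-y_{t'}|\le r$, this
remains true after step 2. The representative of that cell differs from $g$ by
at most $\eta$ on $Z$, so it places $Z$ within $r$ of $Y[t',u]$. Now (ii) yields
the required state.

By I1, the representatives of all states with index $t$ match the current prefix
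of $X$, within $O(\delta)$, to subcurves of $Y$ that end at $t$. By
Theorem~\ref{thm:few} they are covered by $\tO(\ell^{9/11})$ sets of diameter
$O(\delta)$ on this prefix. The prefix contains the frame, so each of these sets
meets $\tO(1)$ cells. If $\mathcal S=\{1\}$, the same argument applies to all
states together, because all the subcurves start at index $1$. Finally, each
state creates $\tO(1)$ entries, which gives the time bound.
\end{proof}

We record each final state as a triple $(g_\Gamma,s,t)$. By negating the labels
we can also run the sweep so that it keeps the largest starting index.

\subsection{Tables for blocks}

Fix a threshold $r$. Build a balanced binary tree on the vertices of $X$, and
call the subcurves at its nodes \emph{blocks}. For every block of height $j$ we
construct a fast $(r_j,R_j)$-propagator, where
\[
  r_j=r+\xi/2-j\eta,\qquad R_j=r+\xi/2+j(2\kappa+64)\eta .
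\]
We do the same for the reversed block against the reversal of $Y$. We choose
$\eta=\xi/(C\log(2\ell)\log U)$, with $C$ so large that $r_j\ge r$ and
$R_j\le r+\xi$ for all $j$ up to the height of the tree plus one. Blocks of
height $0$ are single vertices, which we have already treated.

\paragraph{Building the table.}
Let $B$ be a block of height $j\ge1$. Cut $B$ between its two children and before
each of its critical vertices. Split the resulting parts into blocks of smaller
height. This gives $O(\kappa\log(2\ell))$ pieces, each with a fast
$(r_{j-1},R_{j-1})$-propagator.

Sweep $B$ with all starting indices allowed, once keeping the smallest and once
keeping the largest starting index. Do the same for the reversed curves, using
the critical vertices of the reversed block. Collect the triples of all four
sweeps, written in the original orientation, in a list $\mathcal L$. By
Lemma~\ref{lem:sweep}, all this takes $\tO(|B|^{9/11}m+|B|)$ time.

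Let $F$ be the final frame of $B$. The \emph{key} of a motion $h$ is the tuple of
cubes containing the points $hf$, $f\in F$. File each triple
$(g,s,t)\in\mathcal L$ under all $O(1)$ tuples of cubes in which the cube for
each $f$ is within distance $\eta$ of $gf$. Let $\mathcal L_h$ be the set of
triples filed under the key of $h$. It contains every triple of $\mathcal L$ with
$\|g-h\|_B\le\eta$. By \eqref{eq:frame}, it contains only triples with
$\|g-h\|_B\le64\eta$.

Call $s$ a \emph{source} for $h$ if it is the starting index of a triple in
$\mathcal L_h$. For each ending index $t$ that occurs in $\mathcal L_h$, let
$a(t)$ and $b(t)$ be the smallest and the largest starting index that occurs
with it. Say that $s$ \emph{reaches} $t$ if $s$ is a source and
$a(t)\le s\le b(t)$.

\begin{lemma}\label{lem:table}
If $\dD(hB,Y[s,t])\le r_j$, then $s$ reaches $t$. If $s$ reaches $t$, then
$s\le t$ and $\dD(hB,Y[s,t])\le R_j$.
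\end{lemma}

\begin{proof}
Suppose that $\dD(hB,Y[s,t])\le r_j=r_{j-1}-\eta$. By I2, the two forward sweeps
contribute triples to $\mathcal L_h$ that end at $t$, one starting at or before
$s$ and one at or after $s$. A backward sweep contributes a triple that starts
at $s$. So $s$ reaches $t$.

For the converse, I1 shows that every triple $(g,s',t')\in\mathcal L_h$ has
$\dD(hB,Y[s',t'])\le R_j$. So if $s$ reaches $t$, the single curve $hB$ is within
$R_j$ of $Y[a(t),t]$, of $Y[b(t),t]$, and of $Y[s,t']$ for some $t'$. If
$t'\le t$, apply F2 to the first and third of these subcurves. Otherwise apply
it to the second and third.
\end{proof}

\paragraph{Answering queries.}
For each key we store the sorted sources, and the points $(a(t),b(t))$ in a
priority search tree \cite{McC85}. Given $h$ and $A$, discard the elements of $A$
that are not sources. Let $s_1<s_2<\cdots$ be the remaining ones, and put
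$s_0=0$. For each $i\ge1$, report all $t$ with
$s_{i-1}<a(t)\le s_i\le b(t)$. This is a three-sided range query, and every
index that is reached from $A$ is reported exactly once. Its witness is the
remaining element of $A$ in $[a(t),b(t)]$ with the smallest label, which we find
by a range-minimum query. By Lemma~\ref{lem:table} this is a fast
$(r_j,R_j)$-propagator. The propagator for the reversed block is built
symmetrically from $\mathcal L$.

The blocks of one height have $O(\ell)$ vertices in total, so all tables are
built in $\tO(\ell m)$ time. An arbitrary subcurve of $X$ is a concatenation of
$O(\log(2\ell))$ blocks, and by F1 we can chain their propagators. Finally, one
more sweep of all of $X$, with $\mathcal S=\{1\}$ or with all starting indices,
tests $X$ as a whole. In summary:

\begin{lemma}\label{lem:index}
Given $X$, $Y$ and $r=\Theta(\delta)$, each of the following can be done
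deterministically in $\tO(|X||Y|)$ time.
\begin{itemize}
\item[(a)] Build a structure that provides, for every subcurve of $X$, an
  $(r,r+\xi)$-propagator with running time $\tO(|Y|)$.
\item[(b)] Either find $g,s,t$ with $\dD(gX,Y[s,t])\le r+\xi$, or correctly
  report that $\dR^{\mathrm{sub}}(X,Y)>r$.
\item[(c)] Either find $g$ with $\dD(gX,Y)\le r+\xi$, or correctly report that
  $\dR(X,Y)>r$.
\end{itemize}
\end{lemma}

With $r=\delta$, parts (b) and (c) are $(1+\eps)$-deciders, and we obtain our
first main result.

\begin{theorem}\label{thm:scheme}
Given curves $\pi$ and $\sigma$ in $\R^3$ with $n$ and $m$ vertices,
$(1+\eps)$-approximations of $\dR(\pi,\sigma)$ and of
$\dR^{\mathrm{sub}}(\pi,\sigma)$ can be computed deterministically in $\tO(nm)$
time.
\end{theorem}

\subsection{Protein backbones}

Following \cite{AHKWW}, a curve is a \emph{backbone curve} if, in a suitable unit
of length, non-consecutive vertices are at distance at least $1$ and all edge
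lengths lie between two positive constants. Let $\pi$ and $\sigma$ be backbone
curves with at most $n$ vertices, and measure $\delta$ in that unit.

We simplify both curves greedily, as in \cite{AHKWW}: keep a vertex only if it is
the first one or is farther than $\xi$ from the last vertex kept. This changes
$\dR$ by at most $2\xi$ and leaves $n'=\tO(1+n/(1+\delta))$ vertices. It now
suffices to decide the simplified instance at threshold $\delta+2\xi$.

If $\delta\ge n^{2/35}$, Lemma~\ref{lem:index}(c) does so in
$\tO(n'^2)=\tO(n^{66/35})$ time. Otherwise we run the sweep with
$\mathcal S=\{1\}$, single vertices as pieces, $r=R=\delta+3\xi$, and
$\eta=\xi/\kappa$. For a given cell, I1 confines $y_t$ to a ball of radius
$O(\delta)$, and such a ball contains $O((1+\delta)^3)$ vertices of a backbone
curve. By Lemma~\ref{lem:sweep} the time is
\[
  \tO\bigl(n'\cdot n'^{\,9/11}(1+\delta)^3\bigr)
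  =\tO\bigl(n^{20/11}(1+\delta)^{13/11}\bigr)=\tO(n^{66/35}).
\]

\begin{corollary}\label{cor:backbone}
For two backbone curves in $\R^3$ with at most $n$ vertices each, a
$(1+\eps)$-approximation of $\dR$ can be computed deterministically in
$\tO(n^{66/35})$ time.
\end{corollary}

\section{Breaking the Quadratic Barrier}\label{sec:sub}

We return to arbitrary curves $\pi$ and $\sigma$, with at most $n$ vertices each.
We will sweep $\pi$ against $\sigma$ once, with $\mathcal S=\{1\}$. Only
$\tO(n^{9/11})$ cells are then alive at any time. So we can afford propagators
that take $\tO(n)$ time, provided the pieces are much longer than $n^{9/11}$.
All labels in this sweep equal $1$, so in (ii) we only need to ensure that
$t\in T$. The task is to build such propagators in subquadratic time. Put
\[
  r=\delta+\xi,\qquad p=n^{-1/22},\qquad
  b=\lceil n^{19/22}\rceil,\qquad L=\lceil n^{20/22}\rceil .
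\]

\paragraph{Groups, chunks and zones.}
Cut $\pi$ into $\tO(n/L)$ \emph{groups} of at most $L$ vertices, so that every
critical vertex of $\pi$ begins a group. Cut the groups into a total of
$\tO(n/b)$ \emph{chunks} of at most $b$ vertices.

Cut $\sigma$ greedily into maximal \emph{runs}, each of which fits in a ball of
radius $r$, as in \cite{BJWYZ08}. With exponential search and a linear-time
algorithm for the smallest enclosing ball \cite{Meg84}, this takes $\tO(n)$
time. Let $\widetilde\sigma$ be the sequence of the centers of these balls. If
$s\le t$ lie in runs $u$ and $v$, then
\begin{equation}\label{eq:runs}
  \dD(\sigma[s,t],\widetilde\sigma[u,v])\le r .
\end{equation}
For $k=0,1,\dots$, the $k$th \emph{zone} is the subcurve of $\sigma$ formed by the
runs with indices in $(kL,(k+2)L]$. Every vertex lies in at most two zones.

A subcurve of $\sigma$ that is within distance $r$ of a curve with at most $L$
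vertices lies inside one zone. Indeed, it is a union of at most $L$ subcurves,
each of which fits in a ball of radius $r$. By maximality of the runs, none of
these contains the first vertices of two different runs. So the subcurve meets
at most $L+1$ runs.

\paragraph{Sampling.}
To \emph{test} a chunk $B$ against a zone $Z$, apply Lemma~\ref{lem:index}(b) to
$B$ and $Z$ with threshold $r$. The test is deterministic and takes $\tO(b|Z|)$
time. It \emph{succeeds} if it returns a triple.

Sample each zone independently with probability $p$, and test every chunk against
every sampled zone. For each sampled zone $Z$, also build the structure of
Lemma~\ref{lem:index}(a) with $X=Z$, $Y=\sigma$ and threshold $2r+\xi$. The
expected total size of the sampled zones is at most $2pn$, so these steps take
$\tO(pn^2)$ expected time. A chunk is \emph{covered} if one of its tests
succeeds.

\paragraph{Groups whose chunks are all covered.}
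Each chunk $B$ of such a group becomes a piece of the sweep. We know a motion $g$
and a subcurve $V$ of a sampled zone with $\dD(gB,V)\le r+\xi$. To propagate
through $B$ under a motion $h$, we call the propagator of $V$ with the motion
$hg^{-1}$. Since $\dD(hB,hg^{-1}V)\le r+\xi$, the triangle inequality shows that
this is an $(r,3r+3\xi)$-propagator for $B$. It takes $\tO(n)$ time.

\paragraph{The other groups.}
A group $G$ with an uncovered chunk $B$ becomes a single piece. Test $B$ against
\emph{all} zones, in $\tO(bn)$ time, and \emph{mark} the zones where the test
succeeds. For each marked zone $Z$, let $\widetilde Z$ be its sequence of at most
$2L$ centers. Build the structure of Lemma~\ref{lem:index}(a) with $X=G$,
$Y=\widetilde Z$ and threshold $2r$. This takes $\tO(L^2)$ time per marked zone.

Given $h$ and $A$, we propagate through $G$ by treating each marked zone $Z$ as
follows. Take the runs of $Z$ that meet $A$, and label each with the smallest
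index of $A$ that it contains. Call the propagator of $G$ against $\widetilde Z$
with these runs and the motion $h$. If it returns a run $v$ whose witness has
label $s$, output every index $t\ge s$ of run $v$, with witness $s$. The total
time is $\tO(n)$.

By \eqref{eq:runs}, every output satisfies $\dD(hG,\sigma[s,t])\le3r+\xi$.
Conversely, let $s^*\in A$ and $\dD(hG,\sigma[s^*,t])\le r$. Then $\sigma[s^*,t]$
lies in some zone $Z$. The chunk $hB$ is within $r$ of a subcurve of $Z$, so $Z$
is marked. By \eqref{eq:runs}, $hG$ is within $2r$ of the centers from the run of
$s^*$ to the run of $t$. So the run of $t$ is returned, with a witness of label
at most $s^*\le t$, and $t$ is output. Thus $G$ also has an
$(r,3r+3\xi)$-propagator.

Few zones are marked. A chunk whose test succeeds in more than $(3\ln n)/p$ zones
is left uncovered with probability at most $n^{-3}$. So with probability at least
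$1-n^{-2}$, each group has $\tO(1/p)$ marked zones. In the remaining case the
structures for all groups cost $\tO(n^2)$, which is negligible in expectation.

\paragraph{The decider.}
Run the sweep with these pieces and $\eta=\xi/\kappa$. Accept if some final state
has $t=|\sigma|$. By I2 we accept whenever $\dR(\pi,\sigma)\le\delta$. By I1 we
accept only if $\dR(\pi,\sigma)\le3r+5\xi=(3+8\eps)\delta$. Both statements hold
for every outcome of the sampling.

By Lemma~\ref{lem:sweep}, each of the $\tO(n/b)$ pieces needs $\tO(n^{9/11})$
propagator calls and involves $\tO(n^{9/11}\cdot n)$ entries. The expected
running time is therefore
\[
  \tO\Bigl(pn^2+\frac nL\Bigl(bn+\frac{L^2}{p}\Bigr)
        +\frac nb\cdot n^{9/11}\cdot n\Bigr)=\tO(n^{43/22}).
\]

\begin{theorem}\label{thm:sub}
Given curves $\pi$ and $\sigma$ in $\R^3$ with at most $n$ vertices each, a
$(3+\eps)$-approximation of $\dR(\pi,\sigma)$ can be computed in $\tO(n^{43/22})$
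expected time. The answer is always correct.
\end{theorem}

The ratio cannot be improved under the Orthogonal Vectors Hypothesis. This
hypothesis states that for no $\beta>0$ can one decide, in
$O(N^{2-\beta}D^{O(1)})$ time and with bounded error, whether two sets of $N$
vectors in $\{0,1\}^D$ contain an orthogonal pair. It is implied by the Strong
Exponential Time Hypothesis, but a refutation of the latter, which was recently
announced, does not by itself refute it (see \cite{HWZ26}). In
Appendix~\ref{app:lower} we transfer the lower bound of \cite{BOS19} to curves
that may move.

\begin{theorem}\label{thm:lower}
Assume the Orthogonal Vectors Hypothesis, and fix $\eps,\beta>0$. No algorithm
computes a $(3-\eps)$-approximation of $\dR$ for curves in $\R^3$ with at most
$n$ vertices in $O(n^{2-\beta})$ time, even if $U$ is a constant.
\end{theorem}

\section{Conclusions and Discussion}

For the discrete \Frechet{} distance in space, allowing rigid motions does not
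change which approximation ratios can be achieved in near-quadratic time or in
strongly subquadratic time. Every ratio above $1$ is achievable in near-quadratic
time. Every ratio above $3$ is achievable in strongly subquadratic time, and
conditionally no ratio below $3$ is.

Several gaps remain. The exponent in Theorem~\ref{thm:few} lies between $1/2$ and
$9/11$, and any improvement would speed up Theorem~\ref{thm:sub} and
Corollary~\ref{cor:backbone}. We do not match the exponent $5/3$ that is known
for ratio $3+\eps$ in fixed position \cite{HO26}, nor the near-linear time of
\cite{HWZ26}. Our bounds depend on $\log U$, and we have made no attempt to
reduce the hidden powers of $1/\eps$ and of the logarithms. Finally, our
algorithms do not cover the continuous distance. There a block can slide along
a long edge, so fixing the edge on which it ends does not pin it.

\appendix

\section{From decision to approximation}\label{app:search}

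Let $\delta^*$ be $\dR(\pi,\sigma)$ or $\dR^{\mathrm{sub}}(\pi,\sigma)$. The
identity motion shows that $\delta^*<4U$. We claim that $\delta^*<1/(100U^2)$
implies $\delta^*=0$.

Take an optimal motion and matching. For any two matched pairs, the squared
distance between the two vertices of $\pi$ and that between their partners differ
by at most $14U\delta^*<1$. For any four matched pairs, the determinants of the
edge vectors of the two tetrahedra differ by at most $96U^2\delta^*<1$. All these
quantities are integers, so they agree exactly. Equal distances give an isometry
that maps every vertex of $\pi$ onto its partners. If $\pi$ spans $\R^3$, equal
determinants show that this isometry preserves orientation. Otherwise we may
compose it with the reflection in a plane containing $\pi$. Hence $\delta^*=0$.

Now put $\delta_i=(1+\eps)^i/(500U^2)$, for $i$ from $0$ up to the first value
with $\delta_i\ge4U$. If the $\alpha$-decider accepts $\delta_0$, then
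$\delta^*\le4\delta_0$, so $\delta^*=0$. Otherwise, since the last value is
accepted, binary search finds an $i$ such that $\delta_i$ is rejected and
$\delta_{i+1}$ is accepted. Then $\delta_i<\delta^*\le\alpha\delta_{i+1}$, and we
return $\alpha\delta_{i+1}$, which is at most $(1+\eps)\alpha\delta^*$.

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We use the following result of Buchin, Ophelders and Speckmann \cite{BOS19}. From
two sets of $N$ vectors in $\{0,1\}^D$ one can construct, in $O(ND)$ time, two
curves $A$ and $B$ on the real line with $O(ND)$ vertices, such that
$\dD(A,B)\le1$ if there is an orthogonal pair and $\dD(A,B)\ge3$ otherwise. Their
coordinates are bounded in absolute value by a constant $c$.

A small translation might bring $A$ and $B$ closer. To prevent this we repeat them
along many directions. Let $0<\gamma<1$ and $k=\lceil\pi/\gamma\rceil$, and let
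$u_1,\dots,u_k$ be the unit vectors of the $xy$-plane at angles $i\pi/k$. For
every $v\in\R^3$, some $i$ satisfies $|\langle v,u_i\rangle|\le\gamma|v|$. Let
$M=20(c+1)/\gamma$, let $Au_i$ denote the copy of $A$ on the line spanned by
$u_i$, and put
\[
  \widehat A=\langle\,0,\ Me_1,\ Me_2,\ Me_3,\ Au_1,\ Me_3,\ Au_2,\ Me_3,\
  \dots,\ Au_k,\ Me_3\,\rangle .
\]
Define $\widehat B$ in the same way. The identity motion shows that
$\dR(\widehat A,\widehat B)\le\dD(A,B)$.

Conversely, let $d=\dD(g\widehat A,\widehat B)<3$, and write $gx=Sx+v$ with $S$ a
rotation. The first four edges of both curves are longer than $6$, so the first
four steps of the matching are diagonal. Hence $|v|<3$, and $|Se_j-e_j|<6/M$ for
$j=1,2,3$. It follows that $|gx-x-v|\le11c/M\le\gamma$ whenever $|x|\le c$.

After these steps, the copies of $Me_3$ can be matched only to each other. So the
matching pairs $Au_i$ with $Bu_i$ for every $i$. Choose $i$ with
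$|\langle v,u_i\rangle|\le3\gamma$. For matched vertices $au_i$ and $bu_i$,
projecting onto $u_i$ gives $|a-b|\le d+4\gamma$. Thus $\dD(A,B)\le d+4\gamma$.

So $\dR(\widehat A,\widehat B)$ is at most $1$ if there is an orthogonal pair, and
at least $3-4\gamma$ otherwise. Rounding the vertices to a grid of side $\gamma$
changes it by at most $2\gamma$, and scaling by $1/\gamma$ makes the coordinates
integers of constant size. If $\gamma$ is small enough in terms of $\eps$, a
$(3-\eps)$-approximation distinguishes the two cases. The curves have $O(ND)$
vertices, so a running time of $O(n^{2-\beta})$ would contradict the hypothesis.
\qed

\end{document}
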